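\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rips}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title[Short geodesics via Rips complexes]{Short closed geodesics in 3-manifolds of positive scalar curvature via Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liokumovich, Maximo and Rotman proved that a closed $3$-manifold with scalar curvature $R_g\geq 6$ has a non-trivial closed geodesic of length at most $22500$. We give a short proof of this theorem, and of its sweepout version for the $3$-sphere, with the constant $16000$.
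\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Lusternik and Fet \cite{LF51}, every closed Riemannian manifold carries a non-trivial closed geodesic. A long-standing problem is to estimate the length of the shortest one. M.~Gromov \cite{Gro83} bounded it in terms of the volume for essential manifolds, and C.~Croke \cite{Cro88} bounded it in terms of either the area or the diameter for the $2$-sphere. Under the assumption $Ric\geq n-1$, bounds linear in the dimension $n$ were obtained by R.~Rotman \cite{Rot24} and H.-B.~Rademacher \cite{Rad24}.

Gromov conjectured in \cite{Gro18} that a positive lower bound on the scalar curvature is already enough. In dimension $3$ this was proved by Y.~Liokumovich, D.~Maximo and R.~Rotman \cite{LMR25}. The purpose of this paper is to give a simpler proof of their result, which they state with the constant $22500$.

\begin{mainthm}\label{thm:A}
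Every closed Riemannian manifold $(M^3,g)$ with $R_g\geq 6$ has a non-trivial closed geodesic of length at most $16000$.
\end{mainthm}

Write $\Omega M$ for the space of closed curves in $M$ and $\Omega_\ell M$ for those of length at most $\ell$, so that $\Omega_0M$ consists of the constant curves. The Lusternik--Fet argument shows that if a family in $\Omega_\ell M$ represents a non-trivial homotopy or homology class of $(\Omega M,\Omega_0M)$, then $M$ has a non-trivial closed geodesic of length at most $\ell$. The second main result of \cite{LMR25} provides such a family on the $3$-sphere, and we recover it as well.

\begin{mainthm}\label{thm:B}
Let $g$ be a metric on $S^3$ with $R_g\geq\Lambda_0>0$, and put $\ell=16000\sqrt{6/\Lambda_0}$. There is a map $F:(I^2,\partial I^2)\to(\Omega_\ell S^3,\Omega_0S^3)$ that is non-contractible in $(\Omega S^3,\Omega_0S^3)$. Consequently there is a non-trivial closed geodesic of length at most $\ell$ and Morse index at most $2$. For bumpy $g$ it can be chosen with index exactly $2$.
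\end{mainthm}

\subsection{Proof overview}
Section \ref{sec:other} reduces Theorem \ref{thm:A} to Theorem \ref{thm:B}. On the $3$-sphere we start from the waist inequality of Liokumovich and Maximo \cite{LM23}, which gives a singular foliation by spheres of bounded area and bounded \emph{extrinsic} diameter. As explained in \cite{LMR25}, the leaves can have long fingers, and then they have no sweepouts by short curves. For this reason a different foliation is built there, by a discrete mean curvature flow with surgery. A property called $L$-shortness is followed through all the surgeries, and is then used to shorten sweepouts of the leaves parametrically.

We keep the original leaves and never sweep them out. In Section \ref{sec:thin} we show that the area bound alone has two consequences, however long the fingers are.
\begin{enumerate}
\item A short loop on a leaf contracts through short loops \emph{in $M$}.
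\item The Rips complex of a leaf, at a fixed scale, is contractible.
\end{enumerate}
In Section \ref{sec:sweepout} we use (1) to assign to each tetrahedron of these Rips complexes a closed path in the space of short curves missing a point $x_0$. A direct computation shows that this assignment is a cocycle. By (2) it vanishes on the fundamental class of a fine triangulation of $M$. Only the tetrahedron containing $x_0$ can contribute to this class. Hence the obvious sweepout of its boundary contracts through short curves both inside the tetrahedron and away from $x_0$. The two contractions together form the family $F$.

\subsection{Relation to earlier work}
Besides classical results, we quote two theorems that predate \cite{LMR25}: the waist inequality, and the estimate of Liokumovich, Nabutovsky and Rotman \cite{LNR15} for contracting the boundary of a Riemannian disc. No result of \cite{LMR25} is used, but Section \ref{sec:other} is essentially the reduction made there. The idea of applying \cite{LNR15} to least area discs also appears there, in the neck-pinching step.

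The elementary path homotopies in Section \ref{sec:contract} are of the kind used in \cite{NR13,LNR15}. Lemma \ref{lem:rips} adapts Rips' argument for hyperbolic spaces \cite[III.$\Gamma$.3]{BH99}. Extracting short curves from a filling of the fundamental class goes back to \cite{Gro83}; see also \cite{NR04}. The identity in Lemma \ref{lem:cocycle} is the boundary of a cube in Adams' cobar construction \cite{Ada56}.

\subsection{Conventions}
Manifolds are connected. Curves are rectifiable, and $L(\gamma)$ is the length of $\gamma$. We write $\bar\gamma$ for the reversed path and denote concatenation by juxtaposition. Reparametrizations are ignored, since they change neither lengths nor images; formally, one can use Moore paths. Spaces of curves carry the uniform topology. Inscribing broken geodesics turns a compact family into a homotopic family of piecewise smooth curves that are no longer, and Morse theory applies to the latter.

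\section{$3$-manifolds other than the $3$-sphere}\label{sec:other}

We recall two estimates, which will also be used in the next section.

\begin{theorem}[{\cite{SY83}; see \cite[Theorem 2.3]{LM23}}]\label{thm:inradius}
Let $\Delta$ be a compact, two-sided, immersed stable minimal surface with non-empty boundary in a $3$-manifold with $R_g\geq 6$. Then every point of $\Delta$ is within intrinsic distance $2\pi/3$ of $\partial\Delta$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2 and Main Theorem B]{LNR15}}]\label{thm:LNR}\leavevmode
\begin{itemize}
\item[(a)] The boundary of a Riemannian $2$-disc $\Delta$ can be contracted to any $p\in\partial\Delta$ through loops in $\Delta$ based at $p$ of length at most
\[2L(\partial\Delta)+686\sqrt{\Area(\Delta)}+2\diam(\Delta).\]
\item[(b)] For a Riemannian $2$-sphere $\Sigma$, the infimum over degree one sweepouts by loops of the length of the longest loop is at most $664\sqrt{\Area(\Sigma)}+2\diam(\Sigma)$.
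\end{itemize}
\end{theorem}

\begin{proposition}\label{prop:pi2}
If $(M^3,g)$ is closed, $R_g\geq 6$ and $\pi_2(M)\neq0$, then $M$ has a non-trivial closed geodesic of length at most $1400$.
\end{proposition}

\begin{proof}
By \cite{SU81,MY80} there is a minimal immersion $u:S^2\to M$ of least area among homotopically non-trivial maps. It is stable and two-sided. The stability inequality for the function $1$, together with Gauss--Bonnet, bounds its area by $4\pi/3$. Theorem \ref{thm:inradius}, applied to complements of small discs, bounds its intrinsic diameter by $2\pi/3$. So Theorem \ref{thm:LNR}(b) gives a sweepout by loops of length less than $1400$. Its image under $u$ is non-contractible in $(\Omega M,\Omega_0M)$, because $u$ is not null-homotopic.
\end{proof}

Now suppose that $\pi_2(M)=0$. If $\pi_1(M)$ were infinite, $M$ would be aspherical, which is incompatible with $R_g>0$ by \cite{GL83}. So the universal cover of $M$ is closed, and it is diffeomorphic to $S^3$ by Perelman's theorem \cite{Per03}. Closed geodesics of the cover project to closed geodesics of $M$. Thus Theorem \ref{thm:A} follows from Theorem \ref{thm:B}.

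\section{Decomposition of the $3$-sphere into thin regions}\label{sec:thin}

From now on $M=(S^3,g)$ and, after rescaling, $R_g\geq 6$. Fix $0<\eps<\min\{\frac12,\inj(M)\}$. Two paths $\gamma,\gamma'$ are \emph{$\delta$-close} if they can be parametrized so that $d_M(\gamma(t),\gamma'(t))\leq\delta$ for all $t$.

\begin{definition}\label{def:thin}
A compact connected domain $N\subset M$ with smooth boundary is \emph{thin} if the following hold.
\begin{itemize}
\item The components of $\partial N$ are spheres of area at most $51$ and extrinsic diameter at most $28$.
\item There are a component $\Sigma$ of $\partial N$ and a map $\pi:N\to\Sigma$, not necessarily continuous, with $\pi|_\Sigma=\mathrm{id}$ and with the following property. Every path in $N$ of length at most $21$, from $a$ to $b$ say, is $\eps$-close to a path in $\Sigma$ of length at most $22$ from $\pi(a)$ to $\pi(b)$.
\end{itemize}
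\end{definition}

Taking constant paths we see that $d_M(a,\pi(a))\leq\eps$. In particular, a thin region has extrinsic diameter at most $29$.

\begin{theorem}\label{thm:thin}
$M$ is a union of finitely many thin regions with disjoint interiors.
\end{theorem}

This is a discrete form of the waist inequality, and we derive it at the end of the section. First we establish the two properties of spheres of small area announced in the introduction.

\subsection{Area control implies short contractions}\label{sec:contract}
Call a loop \emph{$\ell$-contractible} if it can be contracted in $M$, keeping its base point fixed, through loops of length at most $\ell$, by a homotopy whose image has zero volume.

\begin{lemma}\label{lem:close}
Let $\gamma,\gamma'$ be $\delta$-close loops, with $\delta<\inj(M)$. If $\gamma'$ is $\ell$-contractible and $\ell\geq L(\gamma)+L(\gamma')$, then $\gamma$ is $(\ell+2\delta)$-contractible.
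\end{lemma}

\begin{proof}
Let $\eta_t$ be the shortest geodesic from $\gamma(t)$ to $\gamma'(t)$. The loops $\gamma|_{[0,t]}\,\eta_t\,\gamma'|_{[t,1]}\,\bar\eta_0$ join $\gamma\eta_0\bar\eta_0$ to $\eta_0\gamma'\bar\eta_0$. Grow the tail $\eta_0\bar\eta_0$, follow this homotopy, contract $\gamma'$, and retract the tail. The geodesics $\eta_t$ fill a Lipschitz image of a square, which has zero volume.
\end{proof}

\begin{proposition}\label{prop:contract}
Let $\Sigma\subset M$ be an embedded sphere of area at most $A$. Every loop in $\Sigma$ of length at most $\ell$ is $\big(4\ell+686\sqrt{A/2}+9\big)$-contractible.
\end{proposition}

\begin{proof}
Put $C=686\sqrt{A/2}$. Consider first a simple piecewise smooth loop $T\subset\Sigma$ of length at most $\ell$. After rounding its corners we get a smooth Jordan curve, which bounds a disc of area at most $A/2$ in $\Sigma$. Span this curve by a least area disc in $M$ \cite{Mor48}. This disc is smooth up to the boundary \cite{HH70} and immersed in the interior \cite{Oss70,Gul73}. Restricting it to a slightly smaller concentric disc, we obtain an immersed stable minimal disc $\Delta$ of area at most $A/2$. We can make $\partial\Delta$ as close to $T$, and its length as close to $L(T)$, as we wish.

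By Theorem \ref{thm:inradius}, $\diam(\Delta)\leq\frac12L(\partial\Delta)+\frac{4\pi}3$. Hence Theorem \ref{thm:LNR}(a) contracts $\partial\Delta$ within $\Delta$ through based loops of length at most $3L(\partial\Delta)+C+\frac{8\pi}{3}$. As $\frac{8\pi}3<8.5$, Lemma \ref{lem:close} shows that $T$ is $(3\ell+C+8.5)$-contractible.

Now take any loop in $\Sigma$ of length at most $\ell$, based at $p$. Inscribe in it a broken geodesic $e_1\cdots e_n$ of $\Sigma$ with very short sides, where $e_i$ runs from $x_{i-1}$ to $x_i$ and $x_0=x_n=p$. By Lemma \ref{lem:close} it suffices to show that this polygon is $(4\ell+C+8.5)$-contractible. Let $\tau_i$ be a shortest path in $\Sigma$ from $p$ to $x_i$, and set
\[c_i=\tau_i\,e_{i+1}\cdots e_n,\qquad T_i=\tau_{i-1}\,e_i\,\bar\tau_i .\]
All these loops have length at most $\ell$. The loop $c_0$ is the polygon and $c_n$ is constant.

Two minimizing geodesics with the same initial point and different endpoints meet again only if one contains the other. So the triangle $T_i$ either is simple, or runs back and forth along one segment. In both cases it is $(3\ell+C+8.5)$-contractible. We pass from $c_{i-1}$ to $T_ic_i$ by inserting $\bar\tau_i\tau_i$, and then to $c_i$ by contracting $T_i$. All lengths are at most $4\ell+C+8.5$.
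\end{proof}

\subsection{Area control implies contractibility of the Rips complex}
The \emph{Rips complex} $\Rips_r(\Sigma)$ of a Riemannian surface $\Sigma$ is the abstract simplicial complex whose simplices are the finite subsets of $\Sigma$ of intrinsic diameter at most $r$.

\begin{lemma}\label{lem:rips}
If $\Sigma$ is a Riemannian $2$-sphere with $\Area(\Sigma)\leq r^2/8$, then $\Rips_r(\Sigma)$ is contractible.
\end{lemma}

\begin{proof}
It is enough to contract each finite subcomplex $K$ inside $\Rips_r(\Sigma)$. Let $d$ be the distance in $\Sigma$, fix $p\in\Sigma$, and put $h=d(p,\cdot)$. Let $v$ be a vertex of $K$ at which $h$ is largest. If $h(v)\leq r$, we can cone $K$ to $p$.

Otherwise, the coarea inequality gives $s$ with
\[r/4\leq h(v)-s\leq 3r/4\qquad\text{and}\qquad \mathcal H^1(h^{-1}(s))\leq r/4.\]
The closed set $h^{-1}(s)$ separates $p$ from $v$. Since $\Sigma$ is a sphere, one of its components $Z$ already separates them. Being connected, $Z$ has diameter at most $\mathcal H^1(Z)\leq r/4$. Pick $w\in Z$.

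Let $y$ be a vertex of $K$ with $d(y,v)\leq r$, possibly $y=v$. Take shortest paths from $y$ to $p$ and from $y$ to $v$. One of them meets $Z$ at a point $q$, and accordingly
\[d(y,q)=h(y)-s\leq h(v)-s\quad\text{or}\quad d(y,q)=d(y,v)-d(q,v)\leq r-(h(v)-s).\]
In both cases $d(y,q)\leq 3r/4$, so $d(y,w)\leq r$. Thus adding $w$ to any simplex of $K$ that contains $v$ gives a simplex of $\Rips_r(\Sigma)$, and we can homotope $K$ by moving $v$ to $w$. This lowers the sum of $h$ over the vertices by at least $r/4$. After finitely many such moves we are in the first case.
\end{proof}

\subsection{Proof of Theorem \ref{thm:thin}}
For $M\cong S^3$ and $R_g\geq6$ the waist inequality reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{LM23}}]\label{thm:waist}
There is a Morse function $f:M\to\R$ such that every connected component of every level set has area at most $16\pi$ and extrinsic diameter at most $26\pi/3$, and the components of the regular level sets are spheres.
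\end{theorem}

We first make the critical values distinct by adding small constants to $f$ near its critical points. Among the points that shared a level, we put those of index $2$ below those of index $1$. Crossing the former compresses spheres along circles, which produces spheres. Crossing the latter attaches tubes, which cannot lower the total genus. As the end result is a union of spheres, so are all the new regular levels. If the constants are small, their components have area less than $51$ and extrinsic diameter less than $28$.

We claim that the components $N$ of $f^{-1}[t,t']$ are thin in two situations: when $[t,t']$ is a short enough interval around a critical value, and when it is a short enough interval in a fixed compact set of regular values. The theorem follows by cutting the range of $f$ into such intervals.

If $N$ contains no critical point, let $\pi$ be the projection along gradient lines to a boundary component $\Sigma$. On $\Sigma$ its differential is the orthogonal projection. So as $t'-t\to0$, it moves points arbitrarily little and stretches lengths by a factor arbitrarily close to $1$. If $N$ contains an extremum, it is a tiny ball whose boundary has tiny intrinsic diameter, and any $\pi$ fixing the boundary will do.

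Finally, suppose that $N$ contains a saddle. Changing the sign of $f$ if necessary, we have $f=\mathrm{const}+x^2+y^2-z^2$ in a chart around it. Let $\Sigma$ be the upper boundary of $N$, which is connected. Let $B$ and $2B$ be the closed coordinate balls of radii $\rho$ and $2\rho$, and take $t'-t$ very small in terms of $\rho$. Outside the interior of $B$ the gradient projection $\pi$ is defined, moves points by less than $\eps$, and stretches lengths by at most $1+\rho$. It also maps $N\cap\partial B$ into $2B$. The set $\Sigma\cap2B$ is a piece of a one-sheeted hyperboloid and has intrinsic diameter $O(\rho)$. Extend $\pi$ to $N\cap B$ in any way, with values in $\Sigma\cap2B$ and fixing the points of $\Sigma$.

Cut a path in $N$ of length at most $21$ into $m=\lceil42/\eps\rceil$ arcs of length at most $\eps/2$. Project the arcs that miss $B$. For an arc that meets $B$, project the parts before its first and after its last visit to $B$, and join them by a shortest path in $\Sigma\cap2B$. For small $\rho$ the resulting path is $\eps$-close to the original one and has length at most $21(1+\rho)+O(m\rho)\leq22$. \qed

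\section{A sweepout by short closed curves}\label{sec:sweepout}

The sweepout comes from contracting one small family of curves in two ways.

\begin{proposition}\label{prop:main}
There are an embedded $3$-simplex $\sigma_0\subset M$, an interior point $x_0\in\sigma_0$, and a closed path $\zeta:S^1\to\Omega_4(\partial\sigma_0)$ through a constant curve, such that:
\begin{enumerate}
\item the map $S^1\times S^1\to\partial\sigma_0$ given by $(s,t)\mapsto\zeta(s)(t)$ has degree $\pm1$;
\item $\zeta$ is contractible in $\Omega_4\sigma_0$;
\item $\zeta$ is contractible in $\Omega_{15500}(M\setminus\{x_0\})$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:B} from Proposition \ref{prop:main}]
The two contractions form a map $F:S^2\to\Omega_{15500}M$. Consider the evaluation map $S^2\times S^1\to M$. Only the half given by (2) meets $x_0$, so by (1) the evaluation map has degree $\pm1$. Hence $[F]\neq0$ in $H_2(\Omega M;\Q)$. Since $H_2(\Omega_0M)=H_2(S^3)=0$, the class $[F]$ is also non-zero in $H_2(\Omega M,\Omega_0M;\Q)$. One of the values of $F$ is a constant curve, so we may regard $F$ as a non-contractible map $(I^2,\partial I^2)\to(\Omega M,\Omega_0M)$. This gives the sweepout and the closed geodesic.

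The statements about the index follow from standard Morse theory \cite{Bot82,Hin84}. The pair $(\Omega M,\Omega_0M)$ is $1$-connected, so by the Gysin sequence $[F]$ remains non-zero in $H_2^{S^1}(\Omega M,\Omega_0M;\Q)$. A non-degenerate closed geodesic contributes to rational equivariant homology only in the degree equal to its index. So for a bumpy metric there is a closed geodesic of index $2$ no longer than the longest curve of $F$. An arbitrary $g$ is a smooth limit of bumpy metrics \cite{Ano82}, and for those close to $g$ the curves of $F$ are shorter than $16000$. A subsequence of the corresponding geodesics converges to a closed geodesic of $g$. It is non-trivial because the injectivity radii are bounded below, and its index is at most $2$ by lower semicontinuity.
\end{proof}

It remains to prove Proposition \ref{prop:main}.

\subsection{Filling the thin regions}
Decompose $M$ as in Theorem \ref{thm:thin}. The letter $N$ will denote one of the regions, with its data $\Sigma$ and $\pi$, and $S$ will denote one of the spheres between the regions. Choose a smooth triangulation $\mathcal T$ of $M$ in which all the regions are subcomplexes. After repeated barycentric subdivision, every straight segment in a simplex has length at most $1$, and every simplex with all its vertices on some $S$ lies in $S$. Orient $M$ and the spheres $S$. The fundamental chains of $\mathcal T$ then satisfy
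\[\partial\langle N\rangle=\sum_{S\subset\partial N}n_{N,S}\langle S\rangle,\qquad n_{N,S}=\pm1.\]

Put $\Rips(S)=\Rips_{21}(S)$. Let $\Rips(N)$ be the complex of finite subsets $X\subset N$ such that $\pi(X)$ has intrinsic diameter at most $22$ in $\Sigma$. If $X$ is a simplex of $\Rips(N)$, then so is $X\cup\pi(X)$. Hence $\Rips(N)$ deformation retracts to $\Rips_{22}(\Sigma)$. Since $8\cdot51<21^2$, Lemma \ref{lem:rips} shows that $\Rips(S)$ and $\Rips(N)$ are contractible.

By Definition \ref{def:thin}, $\Rips(S)\subset\Rips(N)$ whenever $S\subset\partial N$. Likewise the simplices of $\mathcal T$ in $S$ and in $N$, viewed as sets of vertices, belong to $\Rips(S)$ and $\Rips(N)$ respectively. So we can choose first integral $3$-chains $c_S$ in $\Rips(S)$, and then integral $4$-chains $w_N$ in $\Rips(N)$, with
\begin{equation}\label{eq:fill}
\partial c_S=\langle S\rangle,\qquad \partial w_N=\langle N\rangle-\sum_{S\subset\partial N}n_{N,S}\,c_S .
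\end{equation}
Let $K_N$ be the finite subcomplex of $\Rips(N)$ formed by the faces of the simplices in $\langle N\rangle$, in $w_N$, and in the $c_S$ with $S\subset\partial N$. Order all the vertices involved. Simplices will be written with their vertices in increasing order.

\subsection{Realizing edges and triangles in $M$}
To each edge $ab$ of $K_N$ we assign a path $[ab]$ from $a$ to $b$, and we write $[ba]$ for its reverse.
\begin{itemize}
\item For an edge of $\mathcal T$, take the edge itself.
\item For any other edge of some $\Rips(S)$, take a shortest path in $S$.
\item For a remaining edge, go from $a$ to $\pi(a)$ by a shortest path in $M$, then to $\pi(b)$ by a shortest path in $\Sigma$, and then to $b$ by a shortest path in $M$.
\end{itemize}
In each case $[ab]$ has length at most $23$ and is $\eps$-close to a path in $\Sigma$ of length at most $22$ from $\pi(a)$ to $\pi(b)$.

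To each triangle $abc$ of $K_N$ we assign a homotopy $P_{abc}$ with fixed endpoints, from $[ac]$ to $[ab][bc]$. It will have image of zero volume and consist of paths of length at most $3800$.

For a triangle of $\mathcal T$, let $P_{abc}(s)$ be the broken line from $a$ to $c$ through the point $(1-s)\frac{a+c}2+sb$. For any other triangle, the loop $[ab][bc][ca]$ is $\eps$-close to a loop in $\Sigma$ of length at most $66$. Since $4\cdot66+686\sqrt{51/2}+9<3739$, it is $3740$-contractible by Proposition \ref{prop:contract} and Lemma \ref{lem:close}. Running this contraction backwards takes $[ac]$ to $[ab][bc][ca][ac]$, and we then cancel $[ca][ac]$.

For the edges and triangles of $\Rips(S)$ we make the same choices in the two regions adjacent to $S$.

Finally, choose a point $x_0$ outside the images of the finitely many homotopies $P_{abc}$. It lies in the interior of a $3$-simplex $\sigma_0$ of $\mathcal T$. Put $M_0=M\setminus\{x_0\}$.

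\subsection{A cocycle}
Let $G=\pi_1(\Omega_{15500}M_0)$, based at a constant curve. The constant curves form a copy of $M_0$, which is contractible. So a path of curves that begins and ends at constant curves defines an element of $G$, and this element is unchanged by homotopies through such paths.

For $q\in M_0$ consider the loops in $M_0$ based at $q$ of length at most $7700$. Let $\Omega^q$ be the path component of the constant loop in this space, and let $G_q\subset G$ be the image of $\pi_1(\Omega^q)$.

\begin{lemma}\label{lem:commute}\leavevmode
\begin{itemize}
\item[(a)] Let $\tau$ be a path in $M_0$ from $q$ to $q'$ of length at most $30$. Let $\beta$ be a closed path in $\Omega^{q'}$ starting at the constant loop. Form a closed path $\beta^\tau$ of loops based at $q$ by growing $\tau\bar\tau$, following $\tau\beta(t)\bar\tau$, and retracting $\tau\bar\tau$. Then $\beta^\tau$ and $\beta$ define the same element of $G$.
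\item[(b)] For each region $N$, the groups $G_q$ with $q\in N\cap M_0$ generate an abelian subgroup $G_N\subset G$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use the homotopy obtained by replacing $\tau$ with $\tau|_{[s,1]}$. For (b), let $\alpha$ and $\beta$ represent elements of $G_q$ and $G_{q'}$. As $N$ has extrinsic diameter at most $29$, we can join $q$ to $q'$ by a path $\tau$ as in (a). The torus $(s,t)\mapsto\alpha(s)\beta^\tau(t)$ consists of loops of length at most $2\cdot7700+60<15500$. So $\alpha$ commutes with $\beta^\tau$ in $G$.
\end{proof}

We write $G_N$ additively. By (b), the map $\pi_1(\Omega^q)\to G$ factors through $H_1(\Omega^q)$.

For a $3$-simplex $abcd$ of $K_N$ consider the $1$-cycle
\begin{equation}\label{eq:Q}
Q_{abcd}=P_{abd}+[ab]P_{bcd}-P_{abc}[cd]-P_{acd}
\end{equation}
in the space of paths from $a$ to $d$. It is the closed path
\[[ad]\ \to\ [ab][bd]\ \to\ [ab][bc][cd]\ \to\ [ac][cd]\ \to\ [ad],\]
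and it consists of paths of length at most $3823$. Then $Q_{abcd}[da]$ is a $1$-cycle in $\Omega^a$, and we define $z(abcd)\in G$ to be its image. Extending linearly, we get a homomorphism $z:C_3(K_N)\to G_N$. For a simplex of $\Rips(S)$, the element $z(abcd)$ does not depend on which adjacent region is used.

\begin{lemma}\label{lem:cocycle}
$z(\partial w)=0$ for every $4$-simplex $w$ of $K_N$.
\end{lemma}

\begin{proof}
Call the vertices $0<1<2<3<4$. Use \eqref{eq:Q} to expand
\begin{equation}\label{eq:five}
[01]Q_{1234}-Q_{0234}+Q_{0134}-Q_{0124}+Q_{0123}[34].
\end{equation}
Sixteen of the twenty terms cancel in pairs. What remains is
\[P_{012}[24]+[01][12]P_{234}-P_{012}[23][34]-[02]P_{234},\]
which is the boundary of the square $(s,t)\mapsto P_{012}(s)P_{234}(t)$. Append $[40]$ to all the paths. The loops in the square then have length at most $2\cdot3800+23$, so the five resulting cycles in \eqref{eq:five} sum to zero in $H_1(\Omega^0)$.

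By definition, the three middle cycles contribute $-z(0234)+z(0134)-z(0124)$. In the last cycle, use the reverse of $P_{034}$ to replace $[40]$ by $[43][30]$, and cancel $[34][43]$. This gives $Q_{0123}[30]$, which represents $z(0123)$. In the first cycle, use the reverse of $P_{014}$ to replace $[40]$ by $[41][10]$. This gives $[01]Q_{1234}[41][10]$, which represents $z(1234)$ by Lemma \ref{lem:commute}(a). In both homotopies the lengths are at most $3823+23+3800<7700$, so they take place in $\Omega^0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Let $\sigma=abcd$ be a $3$-simplex of $\mathcal T$. The element $z(\sigma)$ is represented by the closed path $\zeta_\sigma$ that grows $[ad][da]$ from the constant loop, follows $Q_{abcd}[da]$, and retracts. Its loops lie in $\partial\sigma$ and consist of at most four straight segments. They cover the interior of each face exactly once, and the homotheties of $\sigma$ centered at $a$ contract $\zeta_\sigma$ in $\Omega_4\sigma$. So $\zeta=\zeta_{\sigma_0}$ satisfies (1) and (2). The same contraction shows that $z(\sigma)=0$ for every $\sigma\neq\sigma_0$.

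Let $N_0$ be the region containing $\sigma_0$. By \eqref{eq:fill} and Lemma \ref{lem:cocycle},
\begin{equation}\label{eq:final}
\sum_{S\subset\partial N}n_{N,S}\,z(c_S)=z(\langle N\rangle)=
\begin{cases}0,& N\neq N_0,\\ \pm z(\sigma_0),& N=N_0.\end{cases}
\end{equation}
Each sphere $S$ separates $M$, so the regions and the spheres are the vertices and edges of a tree. Root this tree at $N_0$. Working from the leaves towards the root, the first case of \eqref{eq:final} gives $z(c_S)=0$ for every $S$. The second case then gives $z(\sigma_0)=0$ in $G$, which is (3). \qed

\begin{remark}
The diameter bound in Theorem \ref{thm:waist} was used only in Lemma \ref{lem:commute}(b), and it is needed only to obtain a family parametrized by a square. For Theorem \ref{thm:A} one can omit that lemma and run the same argument with $H_1(\Omega_{7700}M_0)$ in place of $G$. Then $F$ becomes a $2$-cycle in $\Omega_{7700}M$, and the resulting closed geodesic has length at most $7700$.
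\end{remark}

\begin{thebibliography}{LMR25}

\bibitem[Ada56]{Ada56} J. F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 409--412.

\bibitem[Ano82]{Ano82} D. V. Anosov, \emph{On generic properties of closed geodesics}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 675--709.

\bibitem[BH99]{BH99} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bot82]{Bot82} R. Bott, \emph{Lectures on Morse theory, old and new}, Bull. Amer. Math. Soc. \textbf{7} (1982), 331--358.

\bibitem[Cro88]{Cro88} C. Croke, \emph{Area and the length of the shortest closed geodesic}, J. Differential Geom. \textbf{27} (1988), 1--21.

\bibitem[GL83]{GL83} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

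\bibitem[Gro83]{Gro83} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem[Gro18]{Gro18} M. Gromov, \emph{A dozen problems, questions and conjectures about positive scalar curvature}, in Foundations of mathematics and physics one century after Hilbert, Springer, 2018.

\bibitem[Gul73]{Gul73} R. Gulliver, \emph{Regularity of minimizing surfaces of prescribed mean curvature}, Ann. of Math. \textbf{97} (1973), 275--305.

\bibitem[HH70]{HH70} E. Heinz and S. Hildebrandt, \emph{Some remarks on minimal surfaces in Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{23} (1970), 371--377.

\bibitem[Hin84]{Hin84} N. Hingston, \emph{Equivariant Morse theory and closed geodesics}, J. Differential Geom. \textbf{19} (1984), 85--116.

\bibitem[LF51]{LF51} L. Lusternik and A. Fet, \emph{Variational problems on closed manifolds}, Dokl. Akad. Nauk SSSR \textbf{81} (1951), 17--18.

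\bibitem[LM23]{LM23} Y. Liokumovich and D. Maximo, \emph{Waist inequality for $3$-manifolds with positive scalar curvature}, in Perspectives in scalar curvature, Vol.~2, World Scientific, 2023; arXiv:2012.12478.

\bibitem[LMR25]{LMR25} Y. Liokumovich, D. Maximo and R. Rotman, \emph{Length of a closed geodesic in $3$-manifolds of positive scalar curvature}, arXiv:2504.05459.

\bibitem[LNR15]{LNR15} Y. Liokumovich, A. Nabutovsky and R. Rotman, \emph{Contracting the boundary of a Riemannian $2$-disc}, Geom. Funct. Anal. \textbf{25} (2015), 1543--1574; arXiv:1205.5474.

\bibitem[Mor48]{Mor48} C. B. Morrey, \emph{The problem of Plateau on a Riemannian manifold}, Ann. of Math. \textbf{49} (1948), 807--851.

\bibitem[MY80]{MY80} W. Meeks and S.-T. Yau, \emph{Topology of three-dimensional manifolds and the embedding problems in minimal surface theory}, Ann. of Math. \textbf{112} (1980), 441--484.

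\bibitem[NR04]{NR04} A. Nabutovsky and R. Rotman, \emph{Volume, diameter and the minimal mass of a stationary $1$-cycle}, Geom. Funct. Anal. \textbf{14} (2004), 748--790.

\bibitem[NR13]{NR13} A. Nabutovsky and R. Rotman, \emph{Length of geodesics and quantitative Morse theory on loop spaces}, Geom. Funct. Anal. \textbf{23} (2013), 367--414.

\bibitem[Oss70]{Oss70} R. Osserman, \emph{A proof of the regularity everywhere of the classical solution to Plateau's problem}, Ann. of Math. \textbf{91} (1970), 550--569.

\bibitem[Per03]{Per03} G. Perelman, preprints arXiv:math/0211159, arXiv:math/0303109 and arXiv:math/0307245.

\bibitem[Rad24]{Rad24} H.-B. Rademacher, \emph{Upper bounds for the critical values of homology classes of loops}, Manuscripta Math. (2024).

\bibitem[Rot24]{Rot24} R. Rotman, \emph{Positive Ricci curvature and the length of a shortest periodic geodesic}, J. Geom. Anal. (2024); arXiv:2203.09492.

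\bibitem[SU81]{SU81} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. \textbf{113} (1981), 1--24.

\bibitem[SY83]{SY83} R. Schoen and S.-T. Yau, \emph{The existence of a black hole due to condensation of matter}, Comm. Math. Phys. \textbf{90} (1983), 575--579.

\end{thebibliography}

\end{document}
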